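# Stable rapid oscillations without friction: Arbitrary attractors in the pure delay equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pure delay equation
$$\dot x(t)=\lambda f(x(t-1)),\qquad \lambda=\pm1,$$
for smooth odd $f$ with $xf(x)>0$ for $x\ne0$. If $f$ is strictly monotone, all rapidly oscillating periodic solutions are unstable. Stable ones have been obtained by adding friction, a state-dependent delay, or further delayed terms. We show that no such addition is needed. A single nonlinearity $f$ supports exponentially stable periodic solutions of every oscillation order $k\ge1$. In particular, negative feedback alone does not make slow oscillation typical. Moreover, for every order $k$, any flow on any closed manifold can be approximated by the return dynamics on an attractor of order $k$.

The proofs use the 2-scale lift of Fiedler, Oliva and Schneider. Without friction, our lifted characteristic equation always has unstable solutions. We design the nonlinearity so that the hashing relation between the two scales misses all of them.

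## 1 Introduction and main results

The simplest nonlinear delay equation is
$$\dot x(t)=\lambda f(x(t-1)),\tag{1.1}$$
with phase space $C^0([-1,0])$. We take $\lambda=\pm1$ and assume
$$f\in C^\infty,\qquad f(-x)=-f(x),\qquad xf(x)>0\quad\text{for }x\neq0.\tag{1.2}$$
Thus $\lambda=-1$ means negative feedback, and $\lambda=1$ positive feedback. A solution on the whole real line has *order* $k$ if its zeros are simple and form an increasing sequence $(t_n)_{n\in\mathbb Z}$ with
$$t_{n+k}-t_n<1<t_{n+k+1}-t_n.\tag{1.3}$$
Order $0$ is *slow* oscillation, and orders $k\ge1$ are *rapid*. Even orders belong to negative feedback and odd orders to positive feedback.

Strictly monotone $f$ is well understood. A Poincaré–Bendixson theorem holds [MPS96], and rapidly oscillating periodic solutions are unstable. Kaplan and Yorke [KY75] conjectured that, under negative feedback, an open dense set of initial data leads to slow oscillation. For monotone $f$ this was proved in [Wa81a] under additional hypotheses, and in [MPW94] in general. See [Wa14] for a survey.

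Without monotonicity, the number of zeros still decomposes the global attractor into Morse sets [MP88]. Much less is known about the dynamics inside these sets. Chaotic slow oscillations were constructed in [Pe83, LW96]. Arbitrary vector fields have been realized on invariant manifolds of scalar delay equations [Ry94, FM95], but with a number of delays that grows with the dimension.

*Stable* rapid oscillations have been found in three modifications of (1.1). Ivanov and Losson [IL99] and Stoffer [St08] use a friction term $-\mu x(t)$ with $\mu>0$. Stoffer reaches arbitrarily high order as the stiffness becomes large. Kennedy [Ke16] uses a state-dependent delay. Fiedler and Oliva [FO16] and Fiedler and Schneider [FS17] add noninvasive control terms in the sense of Pyragas [Py92]. The latter result reads as follows.

**Theorem 1.1** [FS17]. *Let $f\in C^3$ be odd, with $f'(0)=1$ and $f'''(0)<0$. Put $\omega_k=(k+\frac12)\pi$, and let $k$ be large. Then the small periodic solutions of*
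$$\dot x(t)=\lambda f(x(t-1))+b^{-1}\big(x(t)+x(t-\pi/\omega_k)\big)$$
*with period $2\pi/\omega_k$, which bifurcate at $\lambda=(-1)^{k+1}\omega_k$, are stable for $b$ in an interval of length $\pi^3\omega_k^{-3}+O(\omega_k^{-4})$.*

This leaves the question for the original equation. Can (1.1), (1.2) have a stable rapid oscillation? We know of no earlier example, and of no obstruction. Our first result gives a positive answer for all orders at once.

**Theorem 1.2.** *Let $f_0$ satisfy (1.2), and let $R>0$. There exists $f$ satisfying (1.2), equal to $f_0$ on $[-R,R]$, with the following property. For every $k\ge1$, equation (1.1) with $\lambda=(-1)^{k+1}$ has a periodic solution $x_k$ of order $k$ with*
$$x_k(t+h_k)=-x_k(t),\qquad \tfrac1{k+1}<h_k<\tfrac1k .$$
*Its trivial Floquet multiplier is algebraically simple, and all others lie in the open unit disc. If only finitely many $k$ are required, $f$ can be chosen bounded.*

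By standard theory [HVL93, Ch. 10], each $x_k$ is exponentially orbitally stable and persists under small $C^1$ perturbations, including small friction. For $k=2$ we obtain a bounded negative feedback with an open set of initial data whose solutions never become slowly oscillating. So the density statement of Kaplan and Yorke fails without monotonicity, already in the frictionless equation.

Our second result shows that rapid attractors can be as complicated as we like.

**Theorem 1.3.** *Let $k\ge1$ and $\lambda=(-1)^{k+1}$. Let $X$ be a smooth vector field on a closed connected manifold $M$, and let $\mathcal U$ be a $C^1$ neighborhood of its time-one map. There exists a bounded $f$ satisfying (1.2) such that (1.1) has a compact, asymptotically stable invariant set $\mathcal A$ of solutions of order $k$. The semiflow on $\mathcal A$ is topologically conjugate to a suspension flow over a $C^1$ diffeomorphism $\Phi$ of $M$. Here $\Phi$ is isotopic to the identity, and $\Phi^n\in\mathcal U$ for some $n\ge1$.*

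For example, $\mathcal A$ can be a torus of any dimension. If $X$ is an Anosov flow, $\Phi$ has a uniformly expanding bundle, whose dimension can be prescribed. Our nonlinearities are built for the purpose, and we make no claim about specific models such as the Mackey–Glass equation.

We now outline the proofs. From [FO16, FS17] we take the *2-scale lift*: two exponentials in the characteristic equation are treated as independent variables, and the *hashing relation* between them is imposed afterwards. As in [FS17], stability will be due to narrow gaps in the hashing. Three other ingredients are classical. Nonlinearities with plateaus reduce delay equations to finite dimensions [Wa81b, Pe83]. A periodic solution reappears when whole periods are added to the delay [YP09]. The resulting spectra approach continuous curves [SWLY13].

Section 2 solves the lifted stability problem for polynomials. Section 3 builds a periodic solution with a freely programmable speed profile. Section 4 derives an exact recurrence for the phases of nearby solutions, and realizes the polynomials of section 2. Section 5 produces prescribed dynamics on neutral modes. Section 6 assembles the proofs.

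## 2 The 2-scale characteristic equation

In section 4 the stability of our solutions of order $k$ will be governed by
$$\chi(u):=1-u\Lambda(u^k)=0.\tag{2.1}$$
Here $1/u$ is a multiplier per half period, so zeros with $|u|<1$ are unstable. The real polynomial $\Lambda$ satisfies
$$\Lambda(0)=-1,\qquad \Lambda(1)=1.\tag{2.2}$$
The second condition expresses the trivial multiplier. The first expresses the absence of friction: without its delayed term, the variational equation is $\dot y=0$.

The lift replaces (2.1) by a 2-scale equation and a hashing relation,
$$1=u\Lambda(z),\qquad z=u^k.\tag{2.3}$$
By (2.2) and the maximum principle, $|\Lambda(z)|>1$ somewhere in $|z|<1$. Hence the first equation always has solutions with $|u|,|z|<1$. Stability is possible only if the hashing misses them.

We call a real polynomial $\Lambda$ *$(k,p)$-critical* if $\Lambda(0)=-1$ and the zeros of $\chi$ in $|u|\le1$ are precisely the $p$-th roots of unity, all simple. The case $p=1$ means stability.

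**Lemma 2.1.** *Let $k\ge1$, and let $p\ge1$ be coprime to $m:=2k$. Then there exists an even $(k,p)$-critical polynomial.*

**Proof.** Choose $q\ge1$ with $p\mid 1+qm$. We call the solutions of $s^p=1$ *nodes*. Define
$$P_0(s)=\tfrac12s^q(1+s^p),\qquad \Gamma=\frac{1-P_0}{1+P_0}+12m\,\frac{1-s^p}{3+s^p},\qquad P=\frac{1-\Gamma}{1+\Gamma}.$$
On the closed unit disc, $|P_0|<1$ off the nodes. At the nodes, $P_0=s^q\neq-1$, because $p$ is odd. The second summand of $\Gamma$ vanishes at the nodes and has positive real part elsewhere on the closed disc. Therefore $P$ is holomorphic near the closed disc, with
$$|P|<1\ \text{off the nodes},\qquad P=s^q\ \text{at the nodes},\qquad P(0)=-\frac1{1+\theta},\tag{2.4}$$
where $\theta:=1/(2m)$.

Put $\varphi(u)=uP(u^m)$. If $|u|\le1$ and $\varphi(u)=1$, then $u^{mp}=1$ and $u^{1+qm}=1$, by (2.4). Since $\gcd(mp,1+qm)=p$, this means $u^p=1$. The converse is clear. These solutions are simple, because the Schwarz inequality $|\varphi(ru)|\le r$ implies $|\varphi'(u)|\ge1$ there.

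The derivative $\varphi'(0)$ is too small in modulus for (2.2). We correct it by
$$\Pi(y)=y(1+\theta-\theta y^m),\qquad \Pi(y)-1=(y-1)\big(1-\theta(y+\dots+y^m)\big).$$
The last factor has modulus at least $\frac12$ for $|y|\le1$. Thus $\Pi$ leaves the unit disc, but only in the gaps between the $m$-th roots of unity, and takes the value $1$ only at $y=1$. Now $\Pi(\varphi(u))=u\Lambda_\infty(u^k)$, where
$$\Lambda_\infty(z)=P(z^2)\big(1+\theta-\theta z^2P(z^2)^m\big).$$
This even rational function has all the required properties, including $\Lambda_\infty(0)=-1$.

Approximate $\Lambda_\infty$ by its Taylor polynomials in $s=z^2$, uniformly on a slightly larger disc. Restore its values at $s=0$ and at the nodes by Lagrange interpolation. The corrections are real and tend to zero. The zeros $u^p=1$ of $\chi$ are retained. By Hurwitz's theorem they eventually are simple and are the only zeros in the closed disc. This proves the lemma. ∎

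The turning point of our oscillation will force a factor
$$\rho_\kappa(z)=-c+(1+c)\,z\,\big(\kappa+(1-\kappa)z\big)\tag{2.5}$$
of $\Lambda$, with $c>0$ and small $\kappa>0$. We call a real polynomial $Q$ *elementary* if $\deg Q\le2$, $Q(0)>0$ and $Q(1)=1$.

**Lemma 2.2.** *For $k,p$ as in lemma 2.1 there exist $c>0$, $J$ and $C$ such that, for all small $\kappa>0$, some product*
$$\Lambda=\rho_\kappa\,Q_1\cdots Q_J\tag{2.6}$$
*with elementary $Q_j$ is $(k,p)$-critical. The coefficients of $Q_j$ and the numbers $1/Q_j(0)$ are bounded by $C$, and $\prod_j Q_j(0)=1/c$.*

**Proof.** Let $\Lambda_0$ be the even polynomial of lemma 2.1. By (2.2) it has a zero $z_0\in(0,1)$. Put $c=z_0^2/(1-z_0^2)$. Then $\rho_0$ has the zeros $\pm z_0$, and $Q=\Lambda_0/\rho_0$ is a polynomial with $Q(0)=1/c$ and $Q(1)=1$.

The number of zeros of $Q$ in $(0,1)$ is even. Group these in pairs, group the nonreal zeros in conjugate pairs, and take the other zeros singly. Normalizing at $z=1$, we obtain elementary factors.

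Let $E_\kappa$ be the real polynomial of degree at most $p$ with $E_\kappa(0)=1$ and $E_\kappa=\rho_0/\rho_\kappa$ at the $p$-th roots of unity. Then $E_\kappa(1)=1$, and $E_\kappa\to1$ as $\kappa\to0$. Its zeros tend to infinity. Hence $E_\kappa$ is a product of $p$ elementary factors, possibly constant, which tend to $1$.

The polynomial $\Lambda=\rho_\kappa QE_\kappa$ agrees with $\Lambda_0$ at $0$ and at the $p$-th roots of unity, and converges to $\Lambda_0$. By Hurwitz's theorem it is critical for small $\kappa$. This proves the lemma. ∎

## 3 Programmed oscillations

In this section we construct a slowly oscillating solution of
$$\dot x(t)=-g(x(t-1)).\tag{3.1}$$
Any decreasing function solves (3.1) for a suitable $g$, as long as each level is visited only once. An oscillation, however, visits each level twice. We make one visit slow and programmable. The other visit is a fast jump at constant speed.

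A *program* is a smooth function $v:\mathbb R\to(0,\infty)$ together with finitely many disjoint compact intervals $W\subset(0,L)$, called *gates*. We require that $v$ is locally constant outside the gates, that $v=1$ on $(-\infty,0]$, and that no interval $W-1$ meets a gate. The open intervals between gates are *slots*. We say that $W$ *reads* the slot which contains $W-1$. The final speed is denoted by $c=v(L)$.

**Lemma 3.1.** *Let $v$ be a program and $R>0$. Put*
$$t_0=L+2,\qquad B=R+3,\qquad A=B+\int_{-1}^{t_0}v\,dt,\qquad \Delta=A+B+4,$$
*and assume*
$$V\ge2(\Delta+2)\max v.\tag{3.2}$$
*Then there exist $H>1$ and a smooth function $g>0$ on $[R+1,\infty)$, constant near $R+1$ and equal to $1$ on $[A,\infty)$, with the following property. For every extension of $g$ satisfying (1.2), equation (3.1) has a solution $x_*(t+H)=-x_*(t)$. It has exactly one zero per half period, which is simple. Moreover:*

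*(i) On $[-1,t_0]$ the solution decreases from $A$ to $B$, with $\dot x_*=-v$.*

*(ii) In $[t_0,H-1)$ there are three further gates, called takeoff, landing and reversal. The slopes after them are $-V$, $-c$ and $+1$. Takeoff and landing read the slot before takeoff. Reversal reads the slot between takeoff and landing.*

*(iii) If $t$ lies in no gate modulo $H$, then $g$ is constant near $x_*(t-1)$.*

*(iv) Apart from (i), $|x_*|$ crosses $[B,A]$ exactly once per half period. This happens at constant speed, inside the interval read by the reversal.*

**Proof.** Put $\vartheta=(\Delta+2)/V\le\frac12$. Let $\tilde v$ be smooth and equal to $v$ outside $(t_0,t_0+\vartheta)$. Inside, let $c\le\tilde v\le V$, with $\tilde v=V$ on the *plateau* $[t_0+1/V,\,t_0+\vartheta-1/V]$. The two remaining intervals of length $1/V$ are takeoff and landing. For $t\le t_0+1$ define
$$\xi(t)=B-\int_{t_0}^t\tilde v\,ds,\qquad g(\xi(t-1))=\tilde v(t).\tag{3.3}$$
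This defines a sm, positive $g$ on $[B,\infty)$, equal to $c$ near $B$ and to $1$ on $[A,\infty)$. Put $g=c$ on $[R+1,B]$, and take any extension satisfying (1.2). Then $\xi$ solves (3.1) for $t\le t_0+1$. We continue it as a solution.

On the plateau, $\xi$ falls by $\Delta$. It starts at a level $a_0\in[R+2,R+3]$, and hence ends in $[-\Delta,-A-4]$. It keeps falling until $t_0+1$.

On $[t_0+1,t_1]$, with $t_1:=t_0+1+\vartheta$, the jump is replayed by the delay. We bound the rise of $\xi$ during this replay. Takeoff contributes a negative amount, and landing contributes at most $1/V$. The plateau contributes $-V^{-1}\int_a^{a_0}g\,dx$, where $a\ge-\Delta$ is the level reached. By oddness this is at most $V^{-1}\int_{R+2}^\Delta g\,dx$. On that range $g\le\max v$, except on an interval of length $c\vartheta$ where $g\le V$. By (3.2) the total rise is at most
$$V^{-1}\big(\Delta\max v+c(\Delta+2)+1\big)\le1.$$

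Thus $\xi\le-A-3$ from the end of the plateau until $t_1$. Consequently $\dot\xi=1$ on $[t_1,t_1+1]$. Define $H$ by
$$t_1-H=\xi(t_1)+A-1\le-4.$$
Since $\xi(t)=A-1-t$ for $t\le0$, we obtain $\xi(t)=-\xi(t-H)$ on $[t_1,t_1+1]$. By oddness and uniqueness this identity holds for all $t\ge t_1$. Let $x_*$ be the antiperiodic extension of $\xi|_{[t_1-H,\,t_1]}$.

The values of $g$ on $[-R-1,R+1]$ enter $\xi(t_1)$ only through their integral, which vanishes. Hence $H$ does not depend on the extension.

Define the reversal gate as the set of times $t$ for which $t-1$ lies on the plateau and $\xi(t-1)\in[-A-1,R+\frac32]$. All remaining claims follow from the construction. This proves the lemma. ∎

We enlarge all gates slightly, so that (iii) also holds at their endpoints. Then $x_*$ is affine with nonzero slope on a neighborhood of each closed slot, and every gate still reads a compact part of one slot.

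Theorem 1.3 requires a nonlinear ingredient as well. Let $W$ be a gate of the program at which the speed changes. Choose a slightly larger interval $W'$. Suppose that $W'+1$ lies in a slot of speed $1$ within $(0,L)$, and meets no interval read by a gate. Let $\beta$ be the derivative of a smooth function $\mathcal B$ supported in the interior of $x_*(W')$, and extend $\beta$ oddly. We will perturb $g$ by $\varepsilon\beta$. We count $W'+1$ as an additional gate, the *probe* of $W$.

**Lemma 3.2.** *There exists $\sigma_0>0$ such that every real polynomial $G$ can be written, with a suitable $\beta$, as*
$$G(e)=\int_{W'}\beta(x_*(t)-e)\,dt,\qquad |e|\le\sigma_0.\tag{3.4}$$
*The support of $\beta$ lies in a compact set independent of $G$.*

**Proof.** Use the level $a=x_*(t)$ as integration variable, and put $\nu(a)=1/|\dot x_*(t)|$. For small $e$, integration by parts turns the integral into
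$$-\int\mathcal B(a-e)\,\nu'(a)\,da .$$
Here $\nu'$ is supported in $x_*(W)$, and $\int\nu'\ne0$ because the speed changes. Let $\mathcal B$ be a polynomial times a fixed cutoff which equals $1$ near $x_*(W)$. The integral then maps polynomials linearly to polynomials and preserves their degree. Hence it is onto. This proves the lemma. ∎

## 4 The exact phase recurrence

Fix $k\ge1$ and add $k$ half periods to the delay:
$$\dot x(t)=(-1)^{k+1}g_\varepsilon(x(t-\tau)),\qquad \tau=1+kH.\tag{4.1}$$
Here $g_\varepsilon=g+\varepsilon\sum_i\beta_i$, with one term for each probe. For $\varepsilon=0$, the function $x_*$ solves (4.1), because $x_*(t-\tau)=(-1)^kx_*(t-1)$. Since $kH<\tau<(k+1)H$, it has order $k$ relative to the new delay. We now reduce the nearby dynamics to a recurrence.

Let $\varepsilon$ be small, and let $x$ be a solution close to $x_*$ on a long time interval. By lemma 3.1(iii),(iv), we have $\dot x=\dot x_*$ on slots. Hence
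$$x(t)=x_*(t)+\eta\,\dot x_*(t)\tag{4.2}$$
there, with a constant $\eta$, the *phase* of the slot. Each slot recurs in every half period $n$, and so defines a sequence of phases. On sequences we write
$$(S\eta)_n=\eta_{n-1},\qquad Z=S^k.$$
These shifts play the roles of $u$ and $z$ in (2.3).

**Lemma 4.1.** *After a transient of length $3\tau$, the following rules hold exactly.*

*(i) Consider a gate which is not a probe. Let $a^\mp$ and $\eta^\mp$ be the slopes and phases before and after it, and let $\eta^r$ be the phases of the slot it reads. Then*
$$a^+\eta^+=a^-\eta^-+(a^+-a^-)Z\eta^r.\tag{4.3}$$

*(ii) Suppose such a gate has incoming speed $1$ and a probe, and put $e=\eta^--Z\eta^r$. Then the probe adds $\varepsilon ZG(e)$ to the phase. Here $G$ is given by (3.4) and is applied termwise.*

**Proof.** Consider a gate in half period $n$, and put $\gamma=\eta^r_{n-k}$. Since $x_*$ is affine on the slot being read, $x(t-\tau)=x_*(t-\tau+\gamma)$ on the gate. For $\varepsilon=0$ this gives $\dot x(t)=\dot x_*(t+\gamma)$. Therefore
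$$x(t)=x_*(t+\gamma)+s\tag{4.4}$$
with a constant $s$. Comparison with (4.2) at both ends gives
$$s=a^-(\eta_n^--\gamma)=a^+(\eta_n^+-\gamma),$$
which is (4.3). Both slopes change sign with each half period, so the rule does not depend on $n$.

By lemma 3.1(iv), the perturbations $\beta_i$ act only in the probes and in the reversal. The reversal reads their supports at constant speed, and $\int_0^\infty\beta_i=0$. So their net contribution to it vanishes, and (4.3) remains valid.

For (ii) we may assume $x_*>0$ on the probed gate, by symmetry. Then $a^-=-1$, and (4.4) holds on $W'$ with $s=-e_n$. The probe in half period $n+k$ reads this piece, where the time shift $\gamma$ does not affect the integral (3.4). It displaces $x$ by $\varepsilon G(e_n)$ in the direction of motion, at unit speed. This proves the lemma. ∎

We assemble programs from two kinds of blocks. Their gates are short intervals around the times listed below, measured from an origin within each block. Consecutive blocks are separated by slots longer than $3$.

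**Lemma 4.2.** *(i) For every elementary $Q$ there is a block which maps the incoming phases $\eta$ to $Q(Z)\eta$ and divides the speed by $Q(0)$.*

*(ii) Let $\ell(z)=1+l_1z+\dots+l_{D-1}z^{D-1}$ with $1>l_1>\dots>l_{D-1}>0$. There is a block with incoming and outgoing speed $1$, and with one probe, which acts by*
$$\mathcal N\eta=\eta+\varepsilon Z\,G\big(\ell(Z)(1-Z)\eta\big).\tag{4.5}$$
*The block does not depend on the polynomial $G$.*

**Proof.** (i) Use gates at times $0,\frac12,\frac54$, with successive speeds $v_0,v_1,v_2,v_3$. The first two gates read the incoming slot. The third reads the slot between the first two. By (4.3), the successive phases $\zeta_j$ satisfy
$$v_j\zeta_j=\big(v_0+(v_j-v_0)Z\big)\eta\quad(j=1,2),\qquad v_3\zeta_3=v_2\zeta_2+(v_3-v_2)Z\zeta_1 .$$
Thus $\zeta_3=\tilde Q(Z)\eta$, where $\tilde Q(1)=1$ and $\tilde Q(0)=v_0/v_3$. The quadratic coefficient of $\tilde Q$ is $(1-v_2/v_3)(1-v_0/v_1)$. For $Q=q_0+q_1z+q_2z^2$, choose
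$$\frac{v_0}{v_3}=q_0,\qquad \frac{v_2}{v_3}=2+|q_2|,\qquad \frac{v_0}{v_1}=1+\frac{q_2}{1+|q_2|}.\tag{4.6}$$
All speeds are positive, and $\tilde Q=Q$.

(ii) For $j=1,\dots,D$, use a pair of gates at times $j\pm2^{-j-1}$. The speed is $1/(1-\gamma_j)$ inside the $j$-th pair, with $0<\gamma_j<1$, and is $1$ elsewhere. Both gates of pair $j$ read the slot inside pair $j-1$, or the incoming slot if $j=1$. By (4.3), their effects cancel, and the phase after each pair is again $\eta$. Inside pair $j$ the phase is
$$\zeta_j=(1-\gamma_j)\eta+\gamma_jZ\zeta_{j-1},\qquad \zeta_0=\eta .$$
The sequences $e_j=\eta-Z\zeta_{j-1}$ therefore satisfy
$$e_1=(1-Z)\eta,\qquad e_{j+1}=(1-Z)\eta+\gamma_jZe_j .$$
With $l_0=1$ and $\gamma_{D-j}=l_j/l_{j-1}$, we obtain $e_D=\ell(Z)(1-Z)\eta$. Put $\gamma_D=\frac12$, and attach a probe to the first gate of pair $D$. Lemmas 3.2 and 4.1(ii) now prove the lemma. ∎

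Consider a program with nonlinear blocks $\mathcal N_1,\dots,\mathcal N_r$, followed by blocks $Q_1,\dots,Q_J$. Its final speed is $c=1/\prod_jQ_j(0)$. Put $\kappa=c/V$.

By (4.3), takeoff maps a phase $\zeta$ to $\kappa\zeta+(1-\kappa)Z\zeta$, and landing restores $\zeta$. The reversal changes the slope from $-c$ to $1$ and reads the slot after takeoff. It therefore produces $\rho_\kappa(Z)\zeta$, with $\rho_\kappa$ as in (2.5). From now on, $\eta_n$ denotes the phase of the slot containing $nH$. We have derived the recurrence
$$\eta_{n+1}=\big(\Lambda(Z)\,\mathcal N_r\cdots\mathcal N_1\eta\big)_n,\qquad \Lambda=\rho_\kappa Q_1\cdots Q_J.\tag{4.7}$$
For $\varepsilon=0$ it reads $\chi(S)\eta=0$, as announced in (2.1).

Choose $N$ so large that $\eta_{n+1}$ and all phases in half period $n$ depend only on $\eta_n,\dots,\eta_{n-N}$. Adding a constant to $\eta$ adds the same constant to all phases. Hence (4.7) defines a polynomial map $\mathcal T_\varepsilon$ of the difference vectors
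$$\mathbf d_n=(d_n,\dots,d_{n-N+1})\in\mathbb R^N,\qquad d_n=\eta_n-\eta_{n-1}.$$
The map $\mathcal T_0$ is linear. Its nonzero eigenvalues are the reciprocals of the zeros of $\chi(u)/(1-u)$.

**Proposition 4.3.** *There exists $\sigma>0$, independent of the polynomials $G_i$, such that the following holds for all small $\varepsilon$. Let $\mathcal K\subset\{|\mathbf d|<\sigma\}$ be compact, asymptotically stable for $\mathcal T_\varepsilon$, and mapped bijectively onto itself. Then (4.1) has a compact, asymptotically stable invariant set $\mathcal A$ of solutions of order $k$, relative to $\tau$. The semiflow on $\mathcal A$ is topologically conjugate to a suspension of the map $(\mathbf d,\iota)\mapsto(\mathcal T_\varepsilon\mathbf d,-\iota)$ on $\mathcal K\times\{\pm1\}$.*

**Proof.** Let $\eta$ solve (4.7) with $|\mathbf d_n|<\sigma$ for all $n$. Compute all phases from lemma 4.1. Those of half period $n$ differ from $\eta_n$ by $O(\sigma)+O(\varepsilon)$, where only the second term depends on the $G_i$.

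Define $x$ by (4.2) on slots and by (4.4) on gates. In the probes and reversals, add the integrals of the terms $\varepsilon\beta_i$ along the pieces being read. To allow for drift of $\eta_n$, we use for half period $n$ the time origin in which $\eta_n=0$. These definitions are compatible, since all pieces are affine near their ends.

The rules of lemma 4.1 say precisely that the pieces fit together. For small $\sigma$ and $\varepsilon$, the function $x$ is close to a translate of $x_*$ on every interval of fixed length. So the computation in that lemma shows that $x$ solves (4.1). Its zeros are simple, with spacing close to $H$. Hence $x$ has order $k$.

Let $\mathcal A$ consist of all segments of the solutions $\pm x$ obtained from orbits in $\mathcal K$. This gives a continuous map from the suspension, with roof $H-d_{n+1}$, onto $\mathcal A$.

This map is injective. Indeed, a segment determines the future solution, and hence the future times $nH-\eta_n$ at which $|x|$ decreases through the level $x_*(0)$. These determine the $\mathbf d_n$ for large $n$. Since $\mathcal T_\varepsilon$ is injective on $\mathcal K$, they determine the whole orbit.

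Finally, consider initial data close to $\mathcal A$. By continuous dependence and lemma 4.1, after a fixed transient the solution has the above form on an interval of length $\tau$, with $\mathbf d_n$ close to $\mathcal K$. Continuing $\eta$ by (4.7) defines a solution for all later times. By uniqueness it is the given one. Asymptotic stability of $\mathcal K$ therefore implies that of $\mathcal A$. This proves the proposition. ∎

## 5 Averaging on the neutral modes

We now let the hashing place $p-1$ nontrivial multipliers on the unit circle. The nonlinear blocks then drive a slow flow on these modes, which we can prescribe.

**Proposition 5.1.** *Let $k,M,X,\mathcal U$ be as in theorem 1.3. Fix a prime $p>2k$ with $p\ge2\dim M+2$. There exist finitely many $\ell_i$, as in lemma 4.2(ii), with the following property.*

*For every $(k,p)$-critical $\Lambda$ and every $\sigma>0$ there are polynomials $G_i$ such that, for all small $\varepsilon>0$, the map $\mathcal T_\varepsilon$ has an asymptotically stable set $\mathcal K\subset\{|\mathbf d|<\sigma\}$. It consists of $p$ disjoint $C^1$ copies of $M$, which are permuted cyclically by diffeomorphisms. On one copy, $\Phi=\mathcal T_\varepsilon^{2p}$ is isotopic to the identity and has an iterate in $\mathcal U$.*

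**Proof.** *Step 1: coordinates.* Write $\chi(u)=(1-u^p)\chi_2(u)$, where $\chi_2$ has no zeros in the closed unit disc. Put
$$w=\chi_2(S)d,\qquad Y_n=(w_n,\dots,w_{n-p+2})\in\mathbb R^{p-1}.$$
Then $Y_n$ is a linear function of $\mathbf d_n$. By (4.5), the recurrence (4.7) becomes
$$(1+S+\dots+S^{p-1})w=\varepsilon F+O(\varepsilon^2),\tag{5.1}$$
where
$$F=S\Lambda(Z)Z\Psi,\qquad \Psi=\sum_iG_i\big(\ell_i(Z)(1-Z)\eta\big).$$
For $\varepsilon=0$ we have $Y_{n+1}=\mathcal RY_n$. The companion matrix $\mathcal R$ has order $p$ and does not depend on $\Lambda$. The center space $E$ of $\mathcal T_0$ corresponds to the $p$-periodic sequences $d$ of mean zero. The map $Y$ is an isomorphism on $E$, and its kernel is the stable space.

*Step 2: the averaged field.* On $E$ the sequence $\eta$ is $p$-periodic, and $\Psi_n=\psi(Y_n)$ for a polynomial $\psi$. Since $1-u^p$ divides $\chi$, the operator $S\Lambda(Z)$ is the identity on $p$-periodic sequences. Thus $F_n=\psi(\mathcal R^{n-k}Y_0)$ on $E$. Applying $1-S$ to (5.1) gives
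$$w_n-w_{n-p}=\varepsilon(F_n-F_{n-1})+O(\varepsilon^2).$$
For initial data in $E$, we conclude that
$$Y_p=Y_0+\varepsilon X_\psi(Y_0)+O(\varepsilon^2),\qquad X_\psi=(F_p-F_{p-1},\dots,F_2-F_1).\tag{5.2}$$
The dependence of $X_\psi$ on $\psi$ does not involve $\Lambda$.

*Step 3: choice of $\psi$.* Since $p$ is prime, the powers of $\mathcal R$ act freely on $\mathbb R^{p-1}\setminus\{0\}$. Choose a closed ball whose $p$ images are disjoint. By Whitney's theorem, embed $M$ in its interior. Extend $X$ to a field $\tilde X$ on the ball, with a contraction towards $M$ that dominates the tangential dynamics.

On this ball, prescribe $F_1=0$ and let $F_2,\dots,F_p$ be the partial sums which make $X_\psi=\tilde X$. This prescribes a smooth $\psi$ on the $p$ disjoint images. Approximate it in $C^1$ by a polynomial, again called $\psi$.

We use the persistence theorem for normally contracting manifolds [HPS77]. Every map sufficiently $C^1$-close to the time-one map of $\tilde X$ has, as its maximal invariant set in a fixed neighborhood of $M$, an asymptotically stable $C^1$ manifold which is $C^1$-close to $M$. Choose the approximation so good that this applies to all maps near the time-one map of $X_\psi$, and that their restrictions, transported to $M$, lie in $\mathcal U$.

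*Step 4: choice of the blocks.* Take $D=p$ in lemma 4.2(ii), and put $\delta=(1-Z)\eta$. Since $k$ is coprime to $p$, the vector $(\delta_n,\delta_{n-k},\dots,\delta_{n-(p-1)k})$ depends injectively and linearly on the point of $E$. So $\psi$ is a polynomial of degree at most $\deg\psi$ in this vector.

The multiples of the admissible $\ell$ fill an open set of linear forms. The $j$-th powers of such forms span the homogeneous polynomials of degree $j$. Hence finitely many $\ell_i$, depending only on $p$ and $\deg\psi$, represent every polynomial of that degree as a sum $\Psi$.

Given $\Lambda$ and $\sigma$, replace $\psi(Y)$ by $\varsigma\psi(Y/\varsigma)$. This preserves the degree and conjugates $X_\psi$ by a dilation. For small $\varsigma$, the $p$ balls in $E$ lie in $\{|\mathbf d|<\sigma\}$. Now choose the $G_i$ to represent this polynomial.

*Step 5: the limit $\varepsilon\to0$.* Cut off the nonlinear terms of $\mathcal T_\varepsilon$ far away. The center manifold theorem for maps gives an exponentially attracting invariant graph over $E$, of $C^1$ size $O(\varepsilon)$. By (5.2), on this graph and in the coordinates $Y$,
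$$\mathcal T_\varepsilon^p=\mathrm{id}+\varepsilon X_\psi+O(\varepsilon^2)\quad\text{in }C^1.$$
This is an Euler step. With $n=\lfloor1/(2\varepsilon)\rfloor$, the iterate $\mathcal T_\varepsilon^{2pn}$ converges in $C^1$ near $M$ to the time-one map of $X_\psi$. By step 3 it has an attracting manifold $M_\varepsilon\cong M$, on which it belongs to $\mathcal U$.

The map $\mathcal T_\varepsilon^p$ commutes with this iterate and is close to the identity. By maximality it preserves $M_\varepsilon$. Its square $\Phi$ is $C^1$-close to the identity there, and hence isotopic to it.

The sets $\mathcal T_\varepsilon^jM_\varepsilon$, for $0\le j<p$, lie over the $p$ disjoint balls. Their union $\mathcal K$ is asymptotically stable within the attracting graph, and therefore in $\mathbb R^N$. This proves the proposition. ∎

## 6 Proofs of theorems 1.2 and 1.3

Both proofs start from the same construction. Given $k$, $p$ and a list of nonlinear blocks, append the blocks for the factors $Q_j$ of lemma 2.2. By (4.6), the speeds and the length of this program are bounded uniformly in $\kappa$. Therefore $V=c/\kappa$ satisfies (3.2) for small $\kappa$. Fix such a $\kappa$. Lemma 3.1 provides $g$, $H$ and $x_*$, and the polynomial $\Lambda$ in (4.7) is $(k,p)$-critical. Rescaling time by $\tau=1+kH$ transforms (4.1) into (1.1), with
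$$f=\tau g_\varepsilon,\qquad \lambda=(-1)^{k+1}.\tag{6.1}$$

**Proof of theorem 1.2.** Fix $k$, take $p=1$, and use no nonlinear blocks. Since $H$, and hence $\tau$, does not depend on the extension in lemma 3.1, we may choose $g=f_0/\tau$ on $[-R,R]$. Then $f$ is bounded and equals $f_0$ there. The rescaled solution $x_k(t)=x_*(\tau t)$ has half period
$$h_k=\frac H{1+kH}\in\Big(\frac1{k+1},\frac1k\Big),$$
and so has order $k$.

Let $y$ be any solution of the variational equation of (4.1) along $x_*$. The coefficient $g'(x_*(t-\tau))$ vanishes on slots. Thus $y=\eta\dot x_*$ there, with constant $\eta$. On a gate in half period $n$, after a transient, the equation reads $\dot y=\eta^r_{n-k}\ddot x_*$. Integration gives (4.3) again. Hence $\chi(S)\eta=0$ for large $n$.

The only zero of $\chi$ in the closed unit disc is the simple zero $u=1$. So $\eta_n$ converges exponentially to a constant $\eta_\infty$. By (4.3), the phases of all other slots converge to the same constant. Therefore $y-\eta_\infty\dot x_*$ decays exponentially. Since $y$ was arbitrary, the trivial Floquet multiplier is algebraically simple, and all others lie in the open unit disc.

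It remains to accommodate all orders. Start from $f_0$ and $R_0=R$. At stage $k$, apply the construction to $f_{k-1}$ and $R_{k-1}$ to obtain $f_k$ and $x_k$. Then choose
$$R_k>1+\max\{R_{k-1},\ \|x_k\|_\infty\}.$$
Later stages do not change $f_k$ on $[-R_k,R_k]$. They therefore affect neither $x_k$ nor its multipliers. Each $f_k$ is bounded, and the limit $f=\lim f_k$ satisfies (1.2). This proves theorem 1.2. ∎

**Proof of theorem 1.3.** We make our choices in the following order. Proposition 5.1 provides $p$ and the nonlinear blocks. The construction above then fixes $\kappa$, $\Lambda$ and $g$. Proposition 4.3 provides $\sigma$. Proposition 5.1 then provides the polynomials $G_i$, and lemma 3.2 the perturbations $\beta_i$.

Finally we take $\varepsilon>0$ small. The $\beta_i$ have compact support away from zero. Hence the function $f$ of (6.1) is bounded and satisfies (1.2).

Proposition 4.3 turns the set $\mathcal K$ of proposition 5.1 into an asymptotically stable set $\mathcal A$ of solutions of order $k$. Since $p$ is odd, the $2p$ components of $\mathcal K\times\{\pm1\}$ are permuted cyclically. The flow on $\mathcal A$ is therefore a suspension over the return map $\Phi=\mathcal T_\varepsilon^{2p}$ of a single copy of $M$. This proves theorem 1.3. ∎

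## References

[FM95] T. Faria, L. T. Magalhães. Realisation of ordinary differential equations by retarded functional differential equations in neighbourhoods of equilibrium points. *Proc. Roy. Soc. Edinburgh A* 125 (1995).

[FO16] B. Fiedler, S. M. Oliva. Delayed feedback control of a delay equation at Hopf bifurcation. *J. Dyn. Differ. Equations* 28 (2016).

[FS17] B. Fiedler, I. Schneider. Stabilized rapid oscillations in a delay equation: Feedback control by a small resonant delay. arXiv:1708.08101 (2017).

[HPS77] M. W. Hirsch, C. C. Pugh, M. Shub. *Invariant Manifolds.* Lecture Notes in Math. 583, Springer, 1977.

[HVL93] J. K. Hale, S. M. Verduyn Lunel. *Introduction to Functional Differential Equations.* Springer, 1993.

[IL99] A. F. Ivanov, J. Losson. Stable rapidly oscillating solutions in delay differential equations with negative feedback. *Differential Integral Equations* 12 (1999).

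[Ke16] B. Kennedy. Stable rapidly oscillating periodic solutions for an equation with state-dependent delay. *J. Dyn. Differ. Equations* 28 (2016).

[KY75] J. L. Kaplan, J. A. Yorke. On the stability of a periodic solution of a differential delay equation. *SIAM J. Math. Anal.* 6 (1975).

[LW96] B. Lani-Wayda, H.-O. Walther. Chaotic motion generated by delayed negative feedback II. *Math. Nachr.* 180 (1996).

[MP88] J. Mallet-Paret. Morse decompositions for delay-differential equations. *J. Differential Equations* 72 (1988).

[MPS96] J. Mallet-Paret, G. R. Sell. The Poincaré–Bendixson theorem for monotone cyclic feedback systems with delay. *J. Differential Equations* 125 (1996).

[MPW94] J. Mallet-Paret, H.-O. Walther. Rapid oscillations are rare in scalar systems governed by monotone negative feedback with a time lag. Preprint, Giessen, 1994.

[Pe83] H. Peters. Chaotic behavior of nonlinear differential-delay equations. *Nonlinear Anal.* 7 (1983).

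[Py92] K. Pyragas. Continuous control of chaos by self-controlling feedback. *Phys. Lett. A* 170 (1992).

[Ry94] K. P. Rybakowski. Realization of arbitrary vector fields on invariant manifolds of delay equations. *J. Differential Equations* 114 (1994).

[St08] D. Stoffer. Delay equations with rapidly oscillating stable periodic solutions. *J. Dyn. Differ. Equations* 20 (2008).

[SWLY13] J. Sieber, M. Wolfrum, M. Lichtner, S. Yanchuk. On the stability of periodic orbits in delay equations with large delay. *Discrete Contin. Dyn. Syst.* 33 (2013).

[Wa81a] H.-O. Walther. Density of slowly oscillating solutions of $\dot x(t)=-f(x(t-1))$. *J. Math. Anal. Appl.* 79 (1981).

[Wa81b] H.-O. Walther. Homoclinic solution and chaos in $\dot x(t)=f(x(t-1))$. *Nonlinear Anal.* 5 (1981).

[Wa14] H.-O. Walther. Topics in delay differential equations. *Jahresber. Dtsch. Math.-Ver.* 116 (2014).

[YP09] S. Yanchuk, P. Perlikowski. Delay and periodicity. *Phys. Rev. E* 79 (2009).
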